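\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\ju}{\mathrm{j}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\CF}{\widehat{\mathscr{P}}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\title{On the Existence of Sparse Stochastic Processes:\\ A Direct Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
A sparse stochastic process is a random tempered distribution with characteristic functional $\exp(\int f(\T\varphi))$, where $f$ is a L\'evy exponent and $\T$ is a linear operator. Fageot, Amini, and Unser proved that it exists when the moments of the L\'evy measure match the $L^p$-boundedness of $\T$. We give a short and elementary proof of their theorem. The process is written as a Hermite series whose rescaled coefficients are almost surely bounded, by the Borel-Cantelli lemma. The only estimate needed is a bound on the size of $f$. The proof uses no Minlos-Bochner theorem, no positive-definiteness, no modulus of continuity, and no prior construction of white noise.

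\paragraph{Keywords.} Sparse stochastic process - L\'evy exponent - Characteristic functional - Hermite expansion.

\paragraph{Mathematics Subject Classification.} 60G20 - 60H40 - 60E07.

\section{Introduction}

\subsection{Presentation of the Existence Problem}

The innovation model describes a signal $s$ by an equation $\mathrm{L}s=w$, in which $\mathrm{L}$ is a linear operator and $w$ is a white noise with L\'evy exponent $f$. If $\T$ is a left inverse of the adjoint $\mathrm{L}^*$, the natural candidate for $s$ has the characteristic functional
\begin{equation}\label{eq:goal}
\CF_s(\varphi)=\exp\left(\int_{\R^d}f(\T\varphi(\rr))\,\du\rr\right),\qquad \varphi\in\Sw .
\end{equation}
The problem is to show that some probability measure on $\Sw'$ has this Fourier transform.

Unser, Tafti, and Sun \cite{UTS14} did so for operators with values in $L^p$, $p\geq1$, under a condition on $f$ and its derivative. Fageot, Amini, and Unser \cite[Theorem 5]{FAU14} obtained a criterion that allows $p<1$ and is expressed through the moments of the L\'evy measure. They verify the hypotheses of the Minlos-Bochner theorem. Continuity comes from a chain of estimates on the increments of $f$. Positive-definiteness is transferred by density from the Gelfand-Vilenkin theorem \cite{GV64}.

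The shortest route that we know in the literature is that of Fageot and Unser \cite[Section 3.2]{FU19}, and it is the closest to ours. They observe that positive-definiteness reduces continuity to continuity at the origin, so that a bound on $|f|$ is enough. Their argument is written for $L^p$ and for rapidly decaying functions, but it adapts to the setting of \cite{FAU14}. It takes the bound on $|f|$ from the increment estimates of \cite{FAU14}, and it still rests on the Gelfand-Vilenkin theorem, on density, and on the Minlos-Bochner theorem.

More general criteria \cite{FH21,Ber19} combine the integration theory of Rajput and Rosi\'nski \cite{RR89} with a regularization theorem for nuclear spaces. For the noise itself ($\T=\mathrm{Id}$), other proofs are given in \cite{DH17,Fag22}.

\subsection{Contributions}

\textbf{a) An elementary proof of the criterion.}
A bound $|f(\omega)|\leq C(|\omega|^p+|\omega|^q)$ gives a rate of decay at the origin, which is more than the Minlos-Bochner theorem asks for. The rate makes that theorem unnecessary. After the Hermite functions are scaled down by a power of their index, the corresponding coefficients of $s$ exceed $2$ with summable probabilities. They are therefore almost surely bounded, and $s$ is the sum of its Hermite series. The same scaling provides a dominating function, so the law of $s$ is identified by dominated convergence.

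\medskip\noindent
\textbf{b) The range of exponents below $1$.}
The statement in \cite{FAU14} allows both exponents to be smaller than $1$ when the noise is not symmetric. The estimates there do not reach this case, and the integral in \eqref{eq:goal} can then diverge. We prove the conclusion whenever that integral exists.

\medskip\noindent
The individual ingredients are classical, and only their use for this theorem is claimed here. Working from a bound on $|f|$ is the idea of \cite{FU19}. Approximation by simple functions is the usual way to build random integrals \cite{RR89}. Hermite coordinates and Kolmogorov's theorem open the standard proof of the Minlos-Bochner theorem on $\Sw'$ \cite{Sim79,BDW17}, whose Gaussian averaging step we avoid. The link between a finite moment and polynomial growth of random coefficients is also central to \cite{DH17,Fag22}.

\subsection{Outline}

Section \ref{sec:gsp} lists the definitions and the textbook facts that we use. Section \ref{sec:criterion} contains the criterion and its proof, followed by the two lemmas on which the proof relies. Two applications are given in Section \ref{sec:appl}.

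\section{Generalized Stochastic Processes}\label{sec:gsp}

\subsection{Processes and Their Characteristic Functionals}

Test functions and elements of $L^p=L^p(\R^d)$ are real-valued, and $\ju^2=-1$. We write $\Sw$ for the Schwartz space on $\R^d$. Its dual $\Sw'$ carries the $\sigma$-field generated by the maps $u\mapsto\langle u,\varphi\rangle$.

\begin{defn}
A \emph{generalized stochastic process} is a random element $s$ of $\Sw'$. Its \emph{characteristic functional} is $\CF_s(\varphi)=\E[\eu^{\ju\langle s,\varphi\rangle}]$, for $\varphi\in\Sw$.
\end{defn}

The functional $\CF_s$ determines the law of every vector $(\langle s,\varphi_1\rangle,\dots,\langle s,\varphi_N\rangle)$, and hence the law of $s$. Uniqueness is therefore automatic in all statements below.

For $0<p\leq q$, we set
\[
\rho(u)=\int_{\R^d}\big(|u(\rr)|^p+|u(\rr)|^q\big)\,\du\rr .
\]
The space $L^p\cap L^q$ consists of the $u$ with $\rho(u)<\infty$, and $u_i\to u$ in this space means that $\rho(u_i-u)\to0$. Note that $\rho(tu)\leq|t|^p\rho(u)$ for $|t|\leq1$.

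\subsection{Classical Tools}

We use two theorems of basic probability \cite[Chapters 5 and 6]{Kal02} and one fact about $\Sw$.

\begin{itemize}
\item \textbf{L\'evy's continuity theorem.} A pointwise limit of characteristic functions on $\R^N$ that is continuous at $0$ is a characteristic function.

\item \textbf{Kolmogorov's extension theorem.} Suppose that a probability law is given on each $\R^N$, and that each is the marginal of the next. Then these are the laws of $(X_1,\dots,X_N)$ for some random sequence $(X_n)$.

\item \textbf{Hermite expansions} (\cite[Theorem V.13]{RS80}, \cite[Section 3]{BDW17}). Let $(h_n)_{n\geq1}$ be the orthonormal Hermite functions on $\R^d$, listed by nondecreasing degree. The norms
\[
N_k(\varphi)=\sum_{n\geq1}n^k|\langle\varphi,h_n\rangle|,\qquad k=0,1,2,\dots,
\]
are finite on $\Sw$ and generate its topology. In particular, $N_k(h_n)=n^k$ and $\varphi=\sum_n\langle\varphi,h_n\rangle h_n$ in $\Sw$.
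\end{itemize}

The references use weighted $\ell^2$-norms and multi-indices. The two families of norms are equivalent by the Cauchy-Schwarz inequality, since $1+\deg h_n\leq n\leq(1+\deg h_n)^d$.

\section{The Existence Criterion}\label{sec:criterion}

\subsection{L\'evy Exponents}

\begin{defn}
Let $\mu\in\R$, let $\sigma^2\geq0$, and let $V$ be a measure on $\R\setminus\{0\}$ that integrates $\min(1,a^2)$. The \emph{L\'evy exponent} with triplet $(\mu,\sigma^2,V)$ is
\begin{equation}\label{eq:LK}
f(\omega)=\ju\mu\omega-\frac{\sigma^2\omega^2}{2}+\int\big(\eu^{\ju a\omega}-1-\ju a\omega\mathbf{1}_{|a|<1}\big)\,V(\du a).
\end{equation}
We write $V\in\mathscr{M}(p,q)$ when
\[
M:=\int_{|a|\geq1}|a|^p\,V(\du a)+\int_{|a|<1}|a|^q\,V(\du a)<\infty .
\]
\end{defn}

Such an $f$ is continuous, with $f(0)=0$ and $\Re f\leq0$. For every $t\geq0$, the function $\eu^{tf}$ is the characteristic function of a real random variable \cite[Theorem 8.1]{Sat99}.

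\subsection{Sparse Processes}

The following is \cite[Theorem 5]{FAU14}, where $p$ and $q$ are called $p_{\min}$ and $p_{\max}$.

\begin{theo}[Compatibility conditions]\label{theo:main}
Fix $0<p\leq q\leq2$ and a L\'evy exponent $f$ with triplet $(\mu,\sigma^2,V)$. Assume that
\begin{itemize}
\item[(i)] $V\in\mathscr{M}(p,q)$;
\item[(ii)] $p\leq1$, unless $\mu=0$ and $V$ is symmetric;
\item[(iii)] $q=2$, unless $\sigma^2=0$;
\item[(iv)] $\T:\Sw\to L^p\cap L^q$ is linear and continuous.
\end{itemize}
If $q<1$, assume also that \eqref{eq:goal} has a meaning, that is, $f(\T\varphi)$ is integrable for all $\varphi\in\Sw$. Then exactly one probability measure on $\Sw'$ has the characteristic functional \eqref{eq:goal}.
\end{theo}

The proviso for $q<1$ is not written in \cite{FAU14}, but it excludes no meaningful case. By Lemma \ref{lem:size} below, it holds automatically when $\mu=0$ and $V$ is symmetric, which is the only situation with $q<1$ covered by the estimate in \cite[Proposition 4]{FAU14}. It cannot be dropped in general. Take $d=1$, $f(\omega)=\ju\omega$, $p=q=1/2$, and $\T\varphi=\varphi(0)g$ with $g=\sum_{n\geq1}2^n\mathbf{1}_{[n,n+2^{-n}]}$. Then $g\in\Sw'\cap L^{1/2}$ and (i)--(iv) hold, while $\int g=\infty$.

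We deduce the theorem from a statement in which the triplet plays no role.

\begin{prop}[Construction of the process]\label{prop:main}
Let $0<p\leq q$, and let $f$ be a L\'evy exponent such that
\begin{equation}\label{eq:size}
|f(\omega)|\leq C\big(|\omega|^p+|\omega|^q\big),\qquad\omega\in\R .
\end{equation}
For every continuous linear operator $\T:\Sw\to L^p\cap L^q$, there is a generalized stochastic process $s$ that satisfies \eqref{eq:goal}.
\end{prop}

Under \eqref{eq:size}, the integral $F(u)=\int_{\R^d}f(u(\rr))\,\du\rr$ exists for $u\in L^p\cap L^q$, and $|F(u)|\leq C\rho(u)$. Since $f$ is continuous, dominated convergence gives
\begin{equation}\label{eq:dct}
F(v_i)\to F(v)\quad\text{if } v_i\to v \text{ a.e.\ and } |v_i|\leq G \text{ for some } G\in L^p\cap L^q .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{(1) Scaling the basis.} As $\T$ is continuous, there are $k$ and $\delta>0$ such that $\rho(\T\varphi)\leq1$ whenever $N_k(\varphi)\leq\delta$. Choose an integer $m\geq k+2/p$ and set
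\[
e_n=\delta n^{-m}h_n,\qquad c_n(\varphi)=\delta^{-1}n^m\langle\varphi,h_n\rangle,\qquad u_n=\T e_n .
\]
Then $\varphi=\sum_nc_n(\varphi)e_n$ in $\Sw$, and $\sum_n|c_n(\varphi)|=N_m(\varphi)/\delta$. Since $N_k(n^{m-k}e_n)=\delta$, we have
\begin{equation}\label{eq:summable}
\rho(u_n)\leq n^{-(m-k)p}\leq n^{-2}.
\end{equation}

\emph{(2) The coefficients.} By Lemma \ref{lem:fdd} below, $\xi\mapsto\exp F(\xi_1u_1+\dots+\xi_Nu_N)$ is the characteristic function of a law on $\R^N$. Setting $\xi_N=0$ shows that these laws are consistent. Kolmogorov's theorem yields a random sequence $(X_n)$ with
\begin{equation}\label{eq:fdd}
\E\big[\eu^{\ju(\xi_1X_1+\dots+\xi_NX_N)}\big]=\exp F(\xi_1u_1+\dots+\xi_Nu_N).
\end{equation}
Recall that $|1-\eu^z|\leq|z|$ for $\Re z\leq0$. For $0\leq t\leq1$, we therefore have $\E[1-\cos(tX_n)]\leq|F(tu_n)|\leq Cn^{-2}$. The function $\int_0^1(1-\cos tx)\,\du t=1-\frac{\sin x}{x}$ is nonnegative, and it is at least $1/2$ for $|x|\geq2$. Integrating over $t$ gives
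\[
\mathbb{P}(|X_n|\geq2)\leq2Cn^{-2}.
\]
By the Borel-Cantelli lemma, $X^*=\sup_n|X_n|$ is almost surely finite.

\emph{(3) The process.} Put $s=0$ on the null event $\{X^*=\infty\}$, and elsewhere
\[
\langle s,\varphi\rangle=\sum_{n\geq1}c_n(\varphi)X_n .
\]
Each $\langle s,\varphi\rangle$ is measurable, and $|\langle s,\varphi\rangle|\leq X^*N_m(\varphi)/\delta$. Thus $s$ is a random element of $\Sw'$.

Fix $\varphi$ and let $v_N=\sum_{n\leq N}c_n(\varphi)u_n$. By \eqref{eq:fdd} and bounded convergence, $\CF_s(\varphi)=\lim_N\exp F(v_N)$. By the continuity of $\T$, we have $v_N\to\T\varphi$ in $L^p$, hence almost everywhere along a subsequence. Moreover, $|v_N|\leq G\,N_m(\varphi)/\delta$ with $G=\sup_n|u_n|$, and $\rho(G)\leq\sum_n\rho(u_n)<\infty$ by \eqref{eq:summable}. Applying \eqref{eq:dct} to the subsequence, we obtain $\CF_s(\varphi)=\exp F(\T\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
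By Lemma \ref{lem:size} below, $f(\omega)-\ju b\omega$ satisfies the bound \eqref{eq:size} for some real $b$, which vanishes if $q\geq1$. When $b=0$, Proposition \ref{prop:main} applies.

When $b\neq0$, we have $q<1$. Both $f(\T\varphi)$ and $f(\T\varphi)-\ju b\T\varphi$ are integrable, so $\T$ maps $\Sw$ into $L^1$. This map has a closed graph, because limits in $L^1$ and in $L^p$ agree almost everywhere. It is therefore continuous. Since $|\omega|^q\leq|\omega|^p+|\omega|$, Proposition \ref{prop:main} applies with the exponents $(p,1)$.
\end{proof}

\subsection{Size of the Exponent and Finite-Dimensional Laws}

\begin{lemma}[Size of $f$]\label{lem:size}
Assume (i)--(iii) of Theorem \ref{theo:main}. Set $b=0$ if $q\geq1$, and $b=\mu-\int_{|a|<1}a\,V(\du a)$ if $q<1$. Then
\[
|f(\omega)-\ju b\omega|\leq\Big(|\mu|+\frac{\sigma^2}{2}+2M\Big)\big(|\omega|^p+|\omega|^q\big).
\]
\end{lemma}

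\begin{proof}
By (iii), the Gaussian term in \eqref{eq:LK} has modulus $\sigma^2|\omega|^q/2$. For real $x$, we have
\begin{align*}
|\eu^{\ju x}-1|&\leq2\min(1,|x|)\leq2|x|^t &&(0<t\leq1),\tag{A}\\
|\eu^{\ju x}-1-\ju x|&\leq2\min(|x|,x^2)\leq2|x|^t &&(1\leq t\leq2),\tag{B}\\
|\cos x-1|&\leq2\min(1,x^2)\leq2|x|^t &&(0<t\leq2).\tag{C}
\end{align*}
We apply these with $x=a\omega$, taking $t=p$ on $\{|a|\geq1\}$ and $t=q$ on $\{|a|<1\}$.
\begin{itemize}
\item If $p\leq1\leq q$, use (A) on $\{|a|\geq1\}$ and (B) on $\{|a|<1\}$. The drift satisfies $|\mu\omega|\leq|\mu|(|\omega|^p+|\omega|^q)$.
\item If $p>1$, then $\mu=0$ and $V$ is symmetric. The integrand in \eqref{eq:LK} can be replaced by $\cos(a\omega)-1$. Use (C).
\item If $q<1$, then $b$ is finite by (i), and $f(\omega)-\ju b\omega=\int(\eu^{\ju a\omega}-1)\,V(\du a)$. Use (A).
\end{itemize}
In each case, the integral against $V$ is at most $2M(|\omega|^p+|\omega|^q)$ in modulus.
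\end{proof}

\begin{lemma}[Finite-dimensional laws]\label{lem:fdd}
Let $f$ be a L\'evy exponent that satisfies \eqref{eq:size}, and let $\mathbf{u}=(u_1,\dots,u_N)$ have components in $L^p\cap L^q$. Then $\xi\mapsto\exp F(\xi\cdot\mathbf{u})$ is a characteristic function on $\R^N$.
\end{lemma}

\begin{proof}
Suppose first that $\mathbf{u}=\sum_{l}\mathbf{y}_l\mathbf{1}_{A_l}$ is a simple function, with finitely many disjoint sets $A_l$ of finite measure $|A_l|$. Take independent variables $Y_l$ with characteristic functions $\eu^{|A_l|f}$. The random vector $\sum_lY_l\mathbf{y}_l$ has the characteristic function
\[
\prod_l\eu^{|A_l|f(\xi\cdot\mathbf{y}_l)}=\exp F(\xi\cdot\mathbf{u}).
\]
In general, choose simple functions $\mathbf{u}^{(i)}\to\mathbf{u}$ pointwise with $|u^{(i)}_n|\leq|u_n|$ for each $n$. Their supports have finite measure, since $u_n\in L^p$. By \eqref{eq:dct}, $F(\xi\cdot\mathbf{u}^{(i)})\to F(\xi\cdot\mathbf{u})$ for every $\xi$. Again by \eqref{eq:dct}, the limit is continuous in $\xi$. L\'evy's continuity theorem completes the proof.
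\end{proof}

\paragraph{Comparison with earlier proofs.}
Table \ref{table:compare} shows what replaces each earlier ingredient.

The argument is also shorter if one is willing to quote the Minlos-Bochner theorem. That theorem states that a positive-definite functional on $\Sw$, continuous at $0$ and equal to $1$ there, is a characteristic functional \cite[Theorem 2.1]{BDW17}. Lemma \ref{lem:fdd}, applied to $(\T\varphi_1,\dots,\T\varphi_N)$, gives the positive-definiteness of \eqref{eq:goal}, and $|F(\T\varphi)|\leq C\rho(\T\varphi)$ gives continuity at $0$. These two observations then replace the entire proof of Proposition \ref{prop:main}.

\begin{table}[ht]
\centering
\caption{Ingredients of the three proofs}\label{table:compare}
\medskip
\small
\begin{tabular}{l|lll}
\hline\hline
 & \cite{FAU14} & \cite{FU19} & This paper\\
\hline
Estimate on $f$ & increments & size, via increments & size, directly\\
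Finite-dimensional laws & Gelfand-Vilenkin, density & Gelfand-Vilenkin, density & simple functions\\
Passage to limits & modulus of continuity & positive-definiteness & dominated convergence\\
Realization in $\Sw'$ & Minlos-Bochner & Minlos-Bochner & Borel-Cantelli\\
\hline\hline
\end{tabular}
\end{table}

\section{Applications to Particular Processes}\label{sec:appl}

\subsection{Tempered White Noises}

Taking the identity for $\T$ recovers \cite[Theorem 3]{FAU14}.

\begin{cor}
If $\int_{|a|\geq1}|a|^\epsilon\,V(\du a)<\infty$ for some $\epsilon>0$, then $\exp(\int f(\varphi))$ is the characteristic functional of a unique probability measure on $\Sw'$.
\end{cor}

\begin{proof}
We may assume that $\epsilon\leq1$. The inclusion $\Sw\subset L^\epsilon\cap L^2$ is continuous, so Theorem \ref{theo:main} applies with $(p,q)=(\epsilon,2)$.
\end{proof}

\subsection{Stable Processes}

For $0<\alpha<2$, the L\'evy measure of $f(\omega)=-|\omega|^\alpha$ belongs to $\mathscr{M}(p,q)$ only if $p<\alpha<q$. As noted in \cite{FAU14}, Theorem \ref{theo:main} therefore misses the natural space $L^\alpha$. Proposition \ref{prop:main} has no such loss. The case $\alpha=\beta$ of the next statement is in \cite{FU19}.

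\begin{cor}
Let $0<\alpha\leq\beta\leq2$, and let $\T:\Sw\to L^\alpha\cap L^\beta$ be linear and continuous. Then there is a generalized stochastic process $s$ with $\CF_s(\varphi)=\exp\big(-\|\T\varphi\|_\alpha^\alpha-\|\T\varphi\|_\beta^\beta\big)$.
\end{cor}

\begin{proof}
The L\'evy exponent $-|\omega|^\alpha-|\omega|^\beta$ satisfies \eqref{eq:size} with $(p,q)=(\alpha,\beta)$.
\end{proof}

\end{document}
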